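\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cyc}{\mathop{\mathfrak S}}

\begin{document}

\title{\bf Almost Calabi-Yau with torsion manifolds\\ with pair-symmetric curvature and the seven-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the compact almost Calabi-Yau with torsion manifolds, of any dimension, whose torsion connection has pair-symmetric curvature. The universal cover is a product of round seven-spheres, carrying the flat Cartan-Schouten connection, and a manifold with parallel torsion. Nothing is assumed about the Ricci tensor, the Lee form or the Nijenhuis tensor. Thus the torsion is always parallel in dimension six, and $S^7\times\R$ gives the only exceptions in dimension eight. We also show that in dimension six the vanishing of the Ricci tensor alone forces the torsion to be closed.
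\end{abstract}

\tableofcontents

\section{Introduction}

Metric connections with skew torsion and reduced holonomy describe supersymmetric backgrounds in string theory \cite{Str}. An almost Hermitian manifold $(M^{2n},g,J)$ carries a Hermitian connection $\nabla$ whose torsion $T$ is a 3-form exactly when its Nijenhuis tensor $N$ is a 3-form \cite[Theorem~10.1]{FI}. This \emph{torsion connection} is unique, and for $N=0$ it is the Strominger-Bismut connection. The manifold is called \emph{almost Calabi-Yau with torsion} (ACYT) if the restricted holonomy group of $\nabla$ lies in $SU(n)$.

We study the condition that the curvature $R$ of $\nabla$ is \emph{pair symmetric},
\begin{equation}\label{pair}
R(X,Y,Z,W)=R(Z,W,X,Y).
\end{equation}
It says that $T$ is a Killing form \cite[Lemma~3.4]{I}, and it holds whenever $\nabla T=0$.

Several partial converses are known. Ivanov and Stanchev \cite[Theorem~1.4]{IS} proved that a compact ACYT 6-manifold satisfying \eqref{pair} and $Ric=0$ has parallel and closed torsion. Ivanov and Ugarte \cite[Theorem~1.3]{IU} obtained $\nabla T=0$ in dimension six when the Lee form $\theta$ is co-closed. In dimension eight, Ivanov \cite[Theorem~1.3]{I8} obtained $\nabla T=dT=0$ when $Ric=0$ and $\nabla N=0$. The last two results use the instanton condition, which is weaker than \eqref{pair}. On Hermitian manifolds, Zhao and Zheng \cite[Theorem~1.1]{ZZ} characterized $\nabla T=0$ by \eqref{pair} together with two further curvature conditions.

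The full converse fails from dimension eight on. The round sphere $S^7$ has a flat metric connection with non-parallel skew torsion \cite{CS,AF}, and this makes $S^7\times S^1$ an ACYT space. Our main result says that there is no other source of non-parallel torsion.

\begin{thrm}\label{main}
Let $(M,g,J)$ be a compact ACYT manifold of any dimension. The following conditions are equivalent:
\begin{itemize}
\item[a)] The curvature of the torsion connection is pair symmetric;
\item[b)] The universal cover of $M$, with its metric and its torsion, is a product
\[
S^7\times\dots\times S^7\times M_0
\]
with $k\ge0$ round spheres, where $\nabla$ is flat on each sphere and has parallel torsion on $M_0$.
\end{itemize}
\end{thrm}

The almost complex structure need not respect the product. Every value of $k$ occurs, and compactness cannot be weakened to completeness (Section~\ref{ex}).

\begin{cor}\label{cor1}
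Let $M$ be a compact ACYT manifold with pair-symmetric curvature. Then $\nabla T=0$ in each of the following cases:
\begin{itemize}
\item[a)] $\dim M\le6$;
\item[b)] $\nabla N=0$, for instance if $J$ is integrable;
\item[c)] the restricted holonomy group of $\nabla$ fixes no non-zero vector.
\end{itemize}
If $\dim M=8$, then either $\nabla T=0$, or $\nabla$ is flat and the universal cover is $S^7\times\R$.
\end{cor}

The description of the Riemannian first Bianchi identity in \cite[Theorem~1.4]{IS} now extends to dimension eight, with no assumption on $N$.

\begin{cor}\label{cor2}
On a compact ACYT 8-manifold, $R$ satisfies the Riemannian first Bianchi identity if and only if it is pair symmetric and $Ric=0$.
\end{cor}

Our second result concerns the other hypothesis of \cite[Theorem~1.4]{IS}. It removes the assumption $dT=0$ from the Ricci flat case of \cite[Theorem~1.1]{IS}. The closest earlier statement is \cite[Theorem~1.1]{I8}, in dimension eight, where $\nabla N$ and all three Ricci tensors of $\nabla$ are assumed to vanish.

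\begin{thrm}\label{ricflat}
Let $(M,g,J,\Psi)$ be a compact ACYT 6-manifold with a $\nabla$-parallel $(3,0)$-form $\Psi\neq0$. The following conditions are equivalent:
\begin{itemize}
\item[a)] $Ric=0$;
\item[b)] $dT=0$ and $\nabla\theta=0$.
\end{itemize}
\end{thrm}

So the two hypotheses of \cite[Theorem~1.4]{IS} act separately: pair symmetry gives $\nabla T=0$, and Ricci flatness gives $dT=0$.

The proof of Theorem~\ref{main} is driven by the $(4,0)$-part $E$ of the 4-form $\nabla T$. If $E=0$, a maximum principle of Kobayashi-Wu type \cite{KW} shows that $T$ is parallel. In general we show that $E$ is supported on a totally geodesic foliation whose leaves satisfy the Riemannian first Bianchi identity. On the leaves, $T$ is a sum of Lie brackets and octonionic cross products. Here we follow Agricola and Friedrich \cite{AF}, who treated flat connections by means of the connection with torsion $\frac13T$ and the skew-torsion holonomy theorem. Our foliation is modelled on the nullity foliations in \cite{Sz}. The main step is to prove that the octonionic directions split off from all of $M$.

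\begin{rmrk}
We do not classify pair-symmetric torsion connections with holonomy in $U(n)$ rather than $SU(n)$, nor instantons that are not pair symmetric. We also leave open whether $Ric=0$ alone forces $\nabla T=0$ on every compact ACYT 6-manifold.
\end{rmrk}

\begin{conv}
Manifolds are connected. Tensors are identified through the metric and extended complex-linearly. Repeated indices are summed, and $\cyc$ denotes a cyclic sum.
\end{conv}

\section{Preliminaries}

\subsection{Skew torsion and pair-symmetric curvature}

Let $\nabla=\nabla^g+\frac12T$. We regard the torsion as a product on each tangent space and write
\[
uv=T_uv=T(u,v),\qquad g(uv,w)=T(u,v,w).
\]
For an endomorphism $A$ and a covariant tensor $S$, let $A*S$ be the sum over all slots of $S(\dots,A\,\cdot\,,\dots)$. The 4-form $\sigma=\sigma^T$ is given by
\[
\sigma(u,v,w,z)=g\Big(\cyc_{uvw}(uv)w,\,z\Big)=(T_u*T)(v,w,z).
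\]
The Ricci identity and the two Bianchi identities read (see \cite{FI,IS})
\begin{gather}
\nabla^2_{u,v}S-\nabla^2_{v,u}S=-R(u,v)*S-\nabla_{uv}S,\label{ricci}\\
\cyc_{vwz}R(u,v,w,z)=(\nabla_uT)(v,w,z)+\tfrac12dT(u,v,w,z),\label{b1}\\
\cyc_{uvw}\big[(\nabla_uR)(v,w)+R(uv,w)\big]=0.\label{b2}
\end{gather}

\begin{lemma}\label{wedge}
If a tensor field $S$ satisfies $R(u,v)*S=0$ for all $u,v$, then $\cyc_{uvw}R(u,v)*\nabla_wS=0$.
\end{lemma}
\begin{proof}
Differentiate and take the cyclic sum. By \eqref{b2}, $\cyc(\nabla_wR)(u,v)$ is a sum of curvature operators, so it annihilates $S$.
\end{proof}

From here until Section~\ref{six} we assume \eqref{pair}. By \cite[Lemma~3.4]{I}, this is equivalent to $G:=\nabla T$ being a 4-form. Then $dT=4G+2\sigma$, and the cyclic sum of $R$ is the 4-form
\[
\bb=3G+\sigma .
\]
The metric connection $\nabla'_u=\nabla_u-\frac13T_u$ has the same geodesics as $\nabla$ and satisfies
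\begin{equation}\label{third}
\nabla'_uT=\tfrac13\,u\lrcorner\bb .
\end{equation}
Put $P(u,v)=-R(u,v)*T$. From \eqref{ricci}, and from \eqref{b2} combined with \eqref{pair}, we get
\begin{gather}
P(u,v)=v\lrcorner\nabla_uG-u\lrcorner\nabla_vG+(uv)\lrcorner G,\label{P1}\\
P(y,z)(u,v,w)=-\cyc_{uvw}(\nabla_uR)(v,w,y,z).\label{P2}
\end{gather}
Inserting $u$ and $v$ into \eqref{P1} gives
\begin{equation}\label{K}
G(uv,u,v,z)=P(u,v)(u,v,z).
\end{equation}

\subsection{The torsion connection of an ACYT space}

Let $V=T^{1,0}M$, with a unitary basis $Z_a$. Since $R(u,v)$ commutes with $J$, pair symmetry gives $R(x,y)=0$ for $x,y\in V$. So $\bb$ has type $(2,2)$, and
\begin{equation}\label{types}
E:=G^{4,0}=-\tfrac13\sigma^{4,0},\qquad G^{3,1}=-\tfrac13\sigma^{3,1}.
\end{equation}
The Nijenhuis tensor is $N=4(T^{3,0}+T^{0,3})$. Pair symmetry turns the ACYT condition into
\begin{equation}\label{cy}
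R(Z_a,\bar Z_a)=0.
\end{equation}

\begin{lemma}\label{ode}
In a unitary frame, the components of $\nabla G$ are universal bilinear expressions in those of $T$ and $G$.
\end{lemma}
\begin{proof}
For the components of $G$ that are not of type $(2,2)$, differentiate \eqref{types} and its conjugate. For $x,y,z\in V$ we have $P(x,y)=P(y,z)=P(z,x)=0$. Solving the three corresponding equations \eqref{P1} gives
\[
2(\nabla_xG)(y,z,\cdot,\cdot)=-G(xy,z,\cdot,\cdot)+G(yz,x,\cdot,\cdot)-G(zx,y,\cdot,\cdot).
\]
This determines $\nabla_xG^{2,2}$, and conjugation gives $\nabla_{\bar x}G^{2,2}$.
\end{proof}

\begin{lemma}\label{max}
Let $M$ be compact, and let $S$ be a real 3-form such that $\nabla S$ is a 4-form with vanishing $(4,0)$-part. Then $\nabla S=0$.
\end{lemma}
\begin{proof}
First let $Q$ be a complex tensor field with $\nabla_xQ=0$ for all $x\in V$. Put $f=|Q|^2$ and $\zeta=T(Z_a,\bar Z_a)$. By \eqref{ricci} and \eqref{cy}, $\nabla^2_{Z_a,\bar Z_a}Q=-\nabla_{\zeta^{0,1}}Q$. Hence
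\[
\nabla^2_{Z_a,\bar Z_a}f+\zeta^{0,1}f=\sum_a|\nabla_{\bar Z_a}Q|^2 .
\]
Taking real parts and applying Hopf's maximum principle gives $\nabla Q=0$.

This applies to $Q=S^{3,0}$, so $\nabla S$ has no $(3,1)$-part. It then applies to $Q=S^{2,1}$.
\end{proof}

\subsection{Ideals and Malcev algebras}\label{alg}

Let $T$ be a 3-form on a Euclidean space. An \emph{ideal} is a subspace invariant under all $T_u$. The space is the orthogonal sum of the kernel of $T$ and of finitely many uniquely determined irreducible ideals, and $T$ splits accordingly. We call an ideal \emph{octonionic} if it is 7-dimensional and its product is a non-zero multiple of the cross product on $\mathrm{Im}\,\mathbb O$. In that case the derivations form the algebra $\mathfrak g_2$, the operators $T_u$ generate $\mathfrak{so}(7)$, and $\mathfrak{so}(7)=\mathfrak g_2\oplus\{T_u\}$.

Suppose that $\sigma(uv,u,v,z)=0$ identically. Then $\sigma(u,uv,y,z)$ is totally skew in $v,y,z$, and so
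\begin{equation}\label{mal}
\sigma(u,uv,y,z)=\sigma(u,v,uy,z)=\sigma(u,v,y,uz).
\end{equation}
The second equality is the Malcev identity $\mathcal J(u,v,uy)=\mathcal J(u,v,y)u$ for the Jacobiator $\mathcal J$. This deduction only polarizes and permutes the five arguments. It therefore holds separately in each multidegree with respect to a splitting of the space.

We use three known results.
\begin{itemize}
\item[(F1)] If $\cO$ is an irreducible ideal on which $\sigma\ne0$, then the operators $T_u$, $u\in\cO$, generate $\mathfrak{so}(\cO)$. This is the skew-torsion holonomy theorem \cite{OR,Na}. Note that $\sigma\neq0$ requires $\dim\cO\ge5$.
\item[(F2)] The only finite-dimensional simple complex Malcev algebra that is not a Lie algebra is $\mathrm{Im}\,\mathbb O\otimes\C$ \cite{Sa,Ku}. Its real form with a definite invariant scalar product is $\mathrm{Im}\,\mathbb O$.
\item[(F3)] The finite-dimensional irreducible Malcev modules over $\mathrm{Im}\,\mathbb O\otimes\C$ are the trivial module and the regular one \cite{Ca}.
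\end{itemize}

\section{The $(4,0)$-part of $\nabla T$}

In this section and the next, $M$ is an ACYT manifold with pair-symmetric curvature, not necessarily compact. Let $V_E\subset V$ be the Hermitian orthogonal complement of $\{x\in V: x\lrcorner E=0\}$, and let $\cS$ be the real subspace with $\cS_\C=V_E\oplus\bar V_E$.

\begin{prop}\label{key}
We have $R(u,v)*E=0$ for all $u,v$, and $s\lrcorner\bb=0$ for all $s\in\cS$.
\end{prop}
\begin{proof}
The right side of \eqref{P2} vanishes for $u,v,w\in V$, so the curvature annihilates $T^{3,0}$. Since $\nabla_xT^{3,0}=x\lrcorner E$ for $x\in V$, Lemma~\ref{wedge} gives
\begin{equation}\label{sym}
R(Z_u,\bar Z_v)*(Z_x\lrcorner E)=R(Z_x,\bar Z_v)*(Z_u\lrcorner E).
\end{equation}
In the rest of this proof all letters $a,b,c,p,q,u,v,w,x$ are indices. Put
\begin{gather*}
R_{ux}^{vw}=R(Z_u,\bar Z_v,Z_x,\bar Z_w),\qquad B_{ux}^{vw}=R_{ux}^{vw}-R_{xu}^{vw}=\bb(Z_u,\bar Z_v,Z_x,\bar Z_w),\\
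\Phi^v_u=R(Z_u,\bar Z_v)*E,\qquad \Gamma^v_{ux;abc}=B_{ux}^{vw}E_{wabc},\qquad D_{pq;bc}=B_{pq}^{ux}E_{uxbc}.
\end{gather*}
The tensor $B$ is skew in each pair of indices, and $\overline{B_{ux}^{vw}}=B_{vw}^{ux}$. Equation \eqref{sym} becomes
\begin{equation}\label{e1}
\Phi^v_{u;xabc}-\Phi^v_{x;uabc}=\Gamma^v_{ux;abc}.
\end{equation}

\emph{Step 1: $D=0$.} Set $v=u$ in \eqref{sym} and sum. By \eqref{cy}, $R(Z_x,\bar Z_u)*(Z_u\lrcorner E)=0$. Define $r\in\mathrm{End}\,V$ by $r_x^w=R_{xu}^{uw}$. The last identity can then be written in two ways:
\begin{equation}\label{e2}
\cyc_{abc}D_{xa;bc}=0,\qquad \Phi^u_{x;uabc}=r_x^wE_{wabc}.
\end{equation}
Now set $v=a$ in \eqref{e1} and sum. The second identity in \eqref{e2} yields
\[
D_{ux;bc}=r_u^wE_{wxbc}+r_x^wE_{uwbc}.
\]
Substituting this into the first identity gives $2r_u^wE_{wxbc}+(r*E)_{uxbc}=0$. So $r_u^wE_{wxbc}$ is totally skew, and hence equals $\frac14(r*E)_{uxbc}$. It therefore vanishes, and $D=0$.

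\emph{Step 2: $\Phi=0$.} Let $\mathrm{Alt}$ denote alternation over the five lower indices. The definition of $\Phi$ gives $\mathrm{Alt}\,\Phi^v=2\,\mathrm{Alt}\,\Gamma^v$, while \eqref{e1} gives $2\,\mathrm{Alt}\,\Phi^v=\mathrm{Alt}\,\Gamma^v$. Thus $\mathrm{Alt}\,\Phi^v=0$, that is,
\[
\Phi^v_{u;xabc}=\Phi^v_{x;uabc}+\Phi^v_{a;xubc}+\Phi^v_{b;xauc}+\Phi^v_{c;xabu}.
\]
It follows that $|\Phi|^2=4\,\Phi^v_{u;xabc}\overline{\Phi^v_{x;uabc}}$. Using \eqref{e1} again, we obtain
\[
\Gamma^v_{ux;abc}\overline{\Gamma^v_{ab;uxc}}=4\,\Phi^v_{u;xabc}\overline{\Phi^v_{a;buxc}}=-4\,\Phi^v_{u;axbc}\overline{\Phi^v_{a;uxbc}}=-|\Phi|^2 .
\]
On the other hand, the definition of $\Gamma$ gives
\[
\Gamma^v_{ux;abc}\overline{\Gamma^v_{ab;uxc}}=\big(B_{vp}^{ab}E_{wabc}\big)\,\overline{\big(B_{vw}^{ux}E_{puxc}\big)}=D_{vp;wc}\overline{D_{vw;pc}}=0 .
\]
So $\Phi=0$, and $\Gamma=0$ by \eqref{e1}. These are the two assertions, because $R$ has type $(1,1)$ and $\bb$ is real of type $(2,2)$.
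\end{proof}

\section{The K\"ahler-like foliation and its octonionic ideals}

By Proposition~\ref{key}, the curvature operators preserve $\cS$. Pair symmetry gives $R(s,m)=0$ for $s\in\cS$ and $m\in\cS^\perp$. Then $s\lrcorner\bb=0$ gives $R(s,s',m,m')=0$ as well. So $R$ is the sum of a tensor on $\cS$ and a tensor on $\cS^\perp$. Define
\[
\cH=\mathrm{span}\{R(m,m')m'':\ m,m',m''\in\cS^\perp\},\qquad \K=\cH^\perp\supset\cS .
\]
These spaces are $J$-invariant and have the following properties.
\begin{itemize}
\item $R$ vanishes whenever one of its four arguments lies in $\K$ and another lies in $\cH$.
\item No non-zero vector of $\cH$ is annihilated by all $R(\cH,\cH)$.
\item $\K$ contains every vector annihilated by all curvature operators.
\item $k\lrcorner\bb=0$ for $k\in\K$, and $n\lrcorner E=0$ for $n\in\cH$.
\end{itemize}
We work on the open dense set $M^\circ$ where $\dim\cS$ and $\dim\cH$ are locally constant. The letters $k,k',\dots$ denote vectors or sections of $\K$, and $n,n',\dots$ those of $\cH$. We put $C_kw=(\nabla_wk)^{\cH}$, which is tensorial in $k$.

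\subsection{The foliation}

\begin{lemma}\label{fol}
The following hold on $M^\circ$.
\begin{itemize}
\item[a)] $\nabla_k$ preserves $\K$ and $\cH$.
\item[b)] $T_k$ preserves $\K$ and $\cH$.
\item[c)] The identities \eqref{mal} hold in the multidegree where three of the five arguments lie in $\K$ and two lie in $\cH$.
\end{itemize}
\end{lemma}
\begin{proof}
The orthogonal projection onto $\K$ commutes with the curvature. Lemma~\ref{wedge} therefore gives
\[
\cyc_{uvw}\big[R(u,v)C_{k'}w-C_{R(u,v)k'}w\big]=0 .
\]
For $(u,v,w)=(n,n',k)$ this reads $R(n,n')C_{k'}k=0$. So $C_{k'}k=0$, which is a). For $(u,v,w)=(k,k'',n)$ it reads
\begin{equation}\label{curved}
C_{R(k,k'')k'}=0 .
\end{equation}

Consider $(\nabla_wR)(\cdot,\cdot,\cdot,\cdot)$ on vectors from $\K\cup\cH$. It vanishes when two arguments lie in each bundle. By a), it also vanishes when $w\in\K$ and both bundles occur among the arguments. Hence \eqref{P2} gives
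\[
-T(k,k',R(n',n'')n)=P(n',n'')(k,k',n)=0 .
\]
The vectors $R(n',n'')n$ span $\cH$, so $T(k,k',\cH)=0$. This proves b).

For c), we first show that $P$ vanishes in the stated multidegree. Clearly $P(k,n)=0$ and $P(n,n')(k,k',k'')=0$. By \eqref{P2}, the remaining component $P(k,k')(k'',n,n')$ is a combination of $(\nabla_{k''}R)(n,n',k,k')=0$ and of two terms of the form
\[
(\nabla_nR)(n',k'',k,k')=-g\big(C_{R(k,k')k''}\,n,\,n'\big).
\]
These vanish by \eqref{curved}. Now polarize \eqref{K}. In this multidegree every term $G(uv,u',v',z)$ has an argument in $\K$, so $G$ may be replaced by $-\frac13\sigma$. Thus the polarization of $\sigma(uv,u,v,z)$ vanishes in this multidegree, and \eqref{mal} follows.
\end{proof}

So $\K$ is integrable and its leaves are totally geodesic. By \eqref{third}, $T$ is $\nabla'$-parallel along the leaves. For $u,v\in\K$, let $\Pi(u,v)$ be the restriction of $P(u,v)$ to $\K$. By \eqref{P1} and \eqref{third},
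\[
\Pi(u,v)=\tfrac19\,v\lrcorner(T_u*\sigma)-\tfrac19\,u\lrcorner(T_v*\sigma)-\tfrac13(uv)\lrcorner\sigma\qquad\text{on }\K .
\]
Hence $\Pi$ depends only on $T|_\K$, and it splits along the ideals of $\K$.

Along a leaf, $T$ is constant in a $\nabla'$-parallel frame while $J$ rotates. The next lemma exploits this.

\begin{lemma}\label{rot}
Let $p\in M^\circ$, and let $\mathsf L\subset SO(T_pM)$ be the group generated by all $\exp T_k$, $k\in\K_p$. For $h\in\mathsf L$, $k,k'\in V\cap\K_\C$ and $x,y\in V\cap\cH_\C$ we have
\begin{equation}\label{rot1}
\Pi(hk,hk')=0,\qquad \sigma(hk,hk',hx,hy)=0 .
\end{equation}
\end{lemma}
\begin{proof}
For $h=1$ the identities hold at every point of $M^\circ$, because $P(k,k')=0$ and $x\lrcorner E=0$.

Follow a short broken geodesic in the leaf through $p$, using a $\nabla'$-parallel frame. In this frame $T$, $\K$ and $\cH$ are constant. On a segment with velocity $k_i$, the equation $\nabla J=0$ reads $\dot J=-\frac13[T_{k_i},J]$. So \eqref{rot1} holds for
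\[
h=\exp(t_mT_{k_m})\cdots\exp(t_1T_{k_1})
\]
whenever the $t_i$ are small. Both expressions in \eqref{rot1} are analytic in the $t_i$, so they vanish for all $t_i$.
\end{proof}

\begin{lemma}\label{oct}
Every irreducible ideal $\cO$ of $\K_p$ on which $\sigma\neq0$ is octonionic.
\end{lemma}
\begin{proof}
Let $W$ be the projection of $V\cap\K_\C$ to $\cO_\C$. Since $W+\bar W=\cO_\C$ and $\dim\cO\ge5$, we have $\Lambda^2W\ne0$.

By (F1), the restriction of $\mathsf L$ to $\K_p$ contains $SO(\cO)$, acting trivially on the other ideals. The $SO(\cO)$-module $\Lambda^2\cO_\C$ is irreducible and occurs exactly once in $\Lambda^2\K_\C$. So it is contained in the submodule generated by $\Lambda^2(V\cap\K_\C)$. Lemma~\ref{rot} now gives $\Pi=0$ on $\Lambda^2\cO$.

By \eqref{K} and \eqref{mal}, $\cO$ is a Malcev algebra. Its complexification is simple by (F1), and it is not a Lie algebra because $\sigma\neq0$. The claim follows from (F2).
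\end{proof}

\subsection{Splitting off an octonionic ideal}

\begin{prop}\label{split}
Let $p\in M^\circ$ and let $\cO$ be an octonionic ideal of $\K_p$. Then $\cO$ is an ideal of $T_pM$. Near $p$ it extends to a $\nabla$-parallel distribution of octonionic ideals on which $\|T|_\cO\|$ is constant and $s\lrcorner\bb=0$ for all $s\in\cO$.
\end{prop}
\begin{proof}
Write $\K=\cO\oplus\K'$, and let $s,s'\in\cO$ and $t,t'\in\K'$, so that $st=0$. Put $K_k=T_k|_\cH$. Then
\[
\sigma(k,k',n,n')=g(\Sigma_{kk'}n,n'),\qquad\text{where}\quad \Sigma_{kk'}=K_{kk'}-[K_k,K_{k'}].
\]

\emph{Step 1: the module $\cH$.} By Lemma~\ref{fol}~c), $\cH$ is a Malcev module over $\cO$. It is completely reducible, since the $K_s$ are skew. So (F3) gives
\[
\cH=\cH_0\oplus(\cO\otimes U),\qquad K_s=0\oplus(T_s\otimes1),
\]
for some Euclidean space $U$. Taking $u=s$ and $v=t$ in \eqref{mal} gives $\Sigma_{st}K_s=K_s\Sigma_{st}=0$. Hence $[K_s,[K_s,K_t]]=0$. As $\mathrm{ad}\,K_s$ is skew, $[K_s,K_t]=0$. Therefore $K_t$ preserves $\cH_0$ and acts on $\cO\otimes U$ as $1\otimes\lambda_t$ for some $\lambda_t\in\mathrm{End}\,U$. Our aim is to show that $U=0$.

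\emph{Step 2: $J$ acts on $\cO\otimes U$ as $1\otimes j$.} The elements $\exp T_s$ generate a subgroup $SO(7)\subset\mathsf L$. It acts in the standard way on $\cO$ and on the first factor of $\cO\otimes U$, and trivially on $\K'\oplus\cH_0$.

Let $k=s+t$ and $k'=s'+t'$ lie in $V$, and let $x,y\in V\cap\cH_\C$. Denote by $x_\alpha,y_\alpha\in\cO_\C$ the components of $x,y$ along an orthonormal basis of $U$, and put $\beta=\sum_\alpha x_\alpha\wedge y_\alpha$. We have $\Sigma_{kk'}=\Sigma_{ss'}+\Sigma_{tt'}$, and $\Sigma_{tt'}$ commutes with $SO(7)$. So the second identity in \eqref{rot1} shows that
\[
h\longmapsto\sigma\big(h(s\wedge s'\wedge\beta)\big)
\]
is constant on $SO(7)$. The module $\Lambda^4\C^7$ is irreducible and non-trivial, and $\sigma|_\cO\neq0$. Hence $s\wedge s'\wedge\beta=0$.

Here $s$ and $s'$ range over the projection $W$ of $V\cap\K_\C$ to $\cO_\C$, and $\dim W\ge4$. This forces $\beta=0$. Indeed, extend a basis of $W$ to a basis $e_i$ of $\cO_\C$. For any $i,l$ we may choose $s,s'$ among the basis vectors of $W$ other than $e_i,e_l$, so the coefficient of $e_i\wedge e_l$ in $\beta$ is zero.

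Thus $g(Ax,y)=0$ for all $A\in\mathfrak{so}(7)$ and all $x,y\in V\cap\cH_\C$. This means that $\mathfrak{so}(7)$ commutes with $J|_\cH$. By Schur's lemma, $J$ preserves $\cH_0$ and equals $1\otimes j$ on $\cO\otimes U$.

\emph{Step 3: a cocycle.} Put $Y_kn=(\nabla'_nk)^\cH=C_kn+\frac13K_kn$. Differentiate the identity $T(k,k',n')=0$ with $\nabla'_n$. By \eqref{third} and $k\lrcorner\bb=0$, we get
\begin{equation}\label{coc}
Y_{kk'}=K_kY_{k'}-K_{k'}Y_k .
\end{equation}

Suppose that $U\ne0$. Choose $\alpha\in U_\C$ with $j\alpha=i\alpha$ and $g(\alpha,\bar\alpha)=1$. Define $q:\cH_\C\to\cO_\C$ by $q(\cH_0)=0$ and $q(v\otimes a)=g(a,\alpha)v$. By Step~2, $q$ vanishes on $V\cap\cH_\C$.

Fix $n\in\cH_\C$. By \eqref{coc}, each $U$-component of the map $s\mapsto Y_sn$ is a derivation of $\cO_\C$, that is, an element of $\mathfrak g_2^\C$. For the pair $(s,t)$, \eqref{coc} reads $K_sY_tn=K_tY_sn$. As a function of $s$, each $U$-component of the right side lies in $\mathfrak g_2^\C$, while each $U$-component of the left side has the form $T_w$ with $w\in\cO_\C$. These two spaces meet only in zero. Hence $Y_tn$ has no component in $\cO\otimes U$, and $qY_t=0$.

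Now take $n=v\otimes\bar\alpha$ with $v\in\cO_\C$, and define $\Delta_v\in\mathfrak g_2^\C$ by $\Delta_vs=qY_sn$. Let $k=s+t\in V$. Since $\nabla$ preserves $V$, we have $C_kn\in V$. Therefore
\[
0=qC_kn=X_vs-\tfrac13c(t)v,\qquad\text{where}\quad X_v=\Delta_v+\tfrac13T_v,\quad c(t)=g(\lambda_t\bar\alpha,\alpha).
\]
The operator $X_v$ is skew, so pairing with $s$ gives $c(t)g(v,s)=0$ for every $v$. Thus $s=0$ or $c(t)=0$, and in both cases $X_vs=0$.

So every $X_v$ annihilates $W$. The skew operators on $\C^7$ that annihilate a subspace of dimension at least four form a space of dimension at most three. But the linear map $v\mapsto X_v$ is injective on $\C^7$, because $\mathfrak g_2\cap\{T_v\}=0$. This contradiction proves that $U=0$.

\emph{Step 4: conclusion.} We now have $K_s=0$, so $\cO$ is an ideal of $T_pM$. Also $Y_{ss'}=0$ by \eqref{coc}, and hence $Y_s=0$ because $\cO\cO=\cO$. This holds for every octonionic ideal of $\K$ at every point of $M^\circ$.

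By \eqref{third} and Lemma~\ref{fol}~b), $T|_\K$ is parallel for the connection obtained by projecting $\nabla'$ to $\K$. So $\cO$ extends near $p$ to a subbundle of octonionic ideals that is parallel for this connection, and $\|T|_\cO\|$ is constant. Since $Y_s=0$ and $\nabla'_k$ preserves $\K$, this subbundle is $\nabla'$-parallel in $TM$. It is invariant under all $T_u$, so it is $\nabla$-parallel as well.
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}

We first make Proposition~\ref{split} global.

\begin{prop}\label{sphere}
Let $M$ be a complete simply connected ACYT manifold with pair-symmetric curvature. Let $p\in M^\circ$, and let $\cO$ be an octonionic ideal of $\K_p$. Then $(M,g,T)$ is a product $S^7\times M'$ with $\cO=T_pS^7$, where the sphere is round and $\nabla$ is flat on it.
\end{prop}
\begin{proof}
\emph{The splitting.} Consider broken geodesics that start at $p$ and have $m$ segments, each run for unit time. Describe them by their velocities $v_1,\dots,v_m\in T_pM$ in a $\nabla$-parallel frame. By Lemma~\ref{ode}, the components of $(T,G)$ in this frame solve a polynomial system of ordinary differential equations. So their values at the end point are analytic functions on $(T_pM)^m$.

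By Proposition~\ref{split}, for small $v_i$ the parallel translate of $\cO$ satisfies
\[
T(\cO,\cO^\perp,\cdot)=0,\qquad |ss'|^2=c^2|s\wedge s'|^2,\qquad s\lrcorner(3G+\sigma)=0\qquad(s,s'\in\cO),
\]
with a constant $c\ne0$. These conditions are polynomial in $(T,G)$. They therefore hold for all $v_i$, and by approximation they hold along all piecewise smooth curves.

The holonomy group is connected, and $T_pM$ has only finitely many octonionic ideals. So the holonomy group preserves $\cO$, and $\cO$ extends to a $\nabla$-parallel distribution of ideals on $M$. This distribution is also $\nabla^g$-parallel, so $M=M^7\times M'$ by de Rham's theorem. The 4-form $G$ has no mixed components. Hence $T$ is the sum of a form on $M^7$ and a form on $M'$, and $\nabla$ is a product connection. On $M^7$ we have $T=c\varphi$ for a $G_2$-structure $\varphi$, and $\nabla'\varphi=0$ by \eqref{third}.

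\emph{The factor $M^7$.} The holonomy algebra $\mathfrak h$ of $\nabla$ on $M^7$ lies in $\mathfrak{su}(n)$ and acts trivially on $TM'$. The subspace $\mathfrak h\cdot\cO$ is $J$-invariant, so its dimension is at most six and $\mathfrak h\subset\mathfrak{su}(3)$. Thus $M^7$ carries a non-zero $\nabla$-parallel vector field $e$ and a non-zero $\nabla$-parallel real spinor $\psi$.

Let $\varepsilon$ be the unit spinor defining $\varphi$. It is $\nabla'$-parallel, so $\nabla_u\varepsilon$ is given by the action of $\frac13T_u$ on $\varepsilon$. Schur's lemma for $G_2$ gives $\nabla_u\varepsilon=\lambda\,u\cdot\varepsilon$ with a constant $\lambda$. Moreover $\lambda\ne0$, because $T_u\notin\mathfrak g_2$.

The function $f=\langle\psi,\varepsilon\rangle$ therefore satisfies $f''=-\lambda^2f$ along every unit speed geodesic. It is not identically zero, since $\varepsilon$ and the spinors $u\cdot\varepsilon$ span the spinor space. By Obata's theorem \cite{Ob}, $M^7$ is a round sphere.

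The difference of $R$ and the Riemannian curvature is expressed through $T$ and $\nabla T=-\frac13\sigma$. So $R$ is $G_2$-invariant at each point of $M^7$. It annihilates $e$, and $G_2$ is transitive on unit vectors. Hence $R=0$ on $M^7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition b) implies a), since flat connections and connections with parallel skew torsion are pair symmetric.

Assume a). In the de Rham decomposition of the universal cover $\widetilde M$, collect all round 7-spheres along which $T$ splits and on which $\nabla$ is flat. This gives
\[
\widetilde M=S^7\times\dots\times S^7\times M_0,\qquad T=T_1+T_0,\qquad\sigma=\sigma_1+\sigma_0,
\]
where $T_1$ lives on the spheres and $T_0$ on $M_0$. Deck transformations permute the spheres, so $T_0$ and $T_1$ descend to $M$. On the flat factors $\bb=0$, so $\nabla T_1=-\frac13\sigma_1$. Hence $\nabla T_0=G+\frac13\sigma_1$ is a 4-form.

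Let $p\in\widetilde M^\circ$. The tangent spaces of the spheres are annihilated by the curvature, so they lie in $\K_p$. By Lemma~\ref{oct} and Proposition~\ref{sphere}, every irreducible ideal of $\K_p$ with $\sigma\ne0$ is one of these tangent spaces. Thus $\sigma|_\K=\sigma_1$. The form $E=-\frac13\sigma^{4,0}$ is supported on the $J$-invariant space $\K$, so $E=-\frac13\sigma_1^{4,0}$. This says that $(\nabla T_0)^{4,0}=0$ at $p$.

By density, $(\nabla T_0)^{4,0}=0$ on all of $M$. Lemma~\ref{max} gives $\nabla T_0=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
In cases a) and c) there can be no sphere factor. In case b) we have $E=0$, and Lemma~\ref{max} applies to $T$. In dimension eight, $k\ge1$ forces $k=1$ and $M_0=\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The Riemannian first Bianchi identity implies \eqref{pair}. It also identifies $Ric$ with the Ricci form, which vanishes on an ACYT space.

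Conversely, by Corollary~\ref{cor1}, either $R=0$ or $\nabla T=0$. In the second case $\nabla N=0$, and $R$ is a Ricci flat $SU(4)$-instanton. By \cite[Theorem~1.3]{I8}, a compact ACYT 8-manifold with these two properties satisfies the Riemannian first Bianchi identity.
\end{proof}

\subsection{Examples}\label{ex}

\emph{The spheres occur.} The Cartan-Schouten connection on $S^7$ has a global parallel orthonormal frame, and its torsion is a multiple of a $G_2$-form \cite{CS,AF}. So $\nabla T=-\frac13\sigma\neq0$. On $(S^7\times S^1)^k$, any $SU(4k)$-structure with constant coefficients in the product frame is ACYT. Its torsion connection is flat, and hence pair symmetric. Further examples are obtained by taking products with compact ACYT spaces with parallel torsion, such as nearly K\"ahler 6-manifolds.

\emph{Compactness is needed.} On $\C^2$, with $|z|=\sinh r$, consider the complete metric
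\[
g=\frac{|dz|^2}{1+|z|^2}=dr^2+\tanh^2r\;g_{S^3}.
\]
It is conformal to the flat hyperk\"ahler metric. So the Hermitian structures of the hyperk\"ahler family share the Lee form $\theta=-2\tanh r\,dr$ and the torsion $T=\pm*\theta$. The holonomy of $\nabla$ therefore lies in $SU(2)$.

Since $\theta\lrcorner T=0$, we have $\nabla\theta=\nabla^g\theta=-2(\cosh r)^{-2}g$. Thus $\nabla T$ is a nowhere vanishing multiple of the volume form, and in particular it is a 4-form. The product with $\C^{n-2}$ is a complete ACYT space with pair-symmetric curvature, non-parallel torsion and no sphere factor.

\section{Ricci flat ACYT 6-manifolds}\label{six}

In this section we do not assume \eqref{pair}. We use three facts from \cite{IS} about an ACYT 6-manifold $(M,g,J,\Psi)$.
\begin{itemize}
\item If $M$ is compact, then $\nabla N=0$ \cite[Theorem~4.4]{IS}.
\item If $dT=0$, then $Ric=-\nabla\theta$ \cite[Theorem~6.1]{IS}.
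\item The scalar curvature of $\nabla$ is $3\delta\theta+2\|\theta\|^2-\frac13\|T\|^2$ plus a constant multiple of $\|N\|^2$ \cite[Section~2]{IS}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{ricflat}]
The second fact shows that b) implies a). Assume a), and put $H=dT$. Indices $a$ and $\bar a$ refer to $Z_a$ and $\bar Z_a$. The Lee form is $\theta_a=-T_{ab\bar b}$.

Apply \eqref{b1} with $v,w,z\in V$. The left side vanishes, and $\nabla N=0$, so $H$ has type $(2,2)$. Next apply \eqref{b1} with $(v,w,z)=(Z_a,Z_b,\bar Z_b)$. The left side is a sum of components of the Ricci form and the Ricci tensor, so it vanishes. This gives
\[
\nabla_c\theta_a=0,\qquad A_{a\bar c}:=\nabla_{\bar c}\theta_a=\tfrac12H_{ab\bar c\bar b}.
\]
The matrix $A$ is Hermitian, so $\nabla\theta$ is symmetric. Put $\mu=A_{a\bar a}=-\frac12\delta\theta$. In complex dimension three a $(2,2)$-form is determined by its trace:
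\begin{equation}\label{H}
H_{ab\bar c\bar d}=S_{a\bar c}\delta_{bd}+S_{b\bar d}\delta_{ac}-S_{a\bar d}\delta_{bc}-S_{b\bar c}\delta_{ad},\qquad S_{a\bar c}=2A_{a\bar c}-\tfrac12\mu\delta_{ac}.
\end{equation}
The Ricci identity \eqref{ricci} for $\nabla_k\nabla_{\bar d}\theta_d$, together with $Ric=0$, yields
\begin{equation}\label{dmu}
\nabla_k\mu=T_{kc\bar d}A_{d\bar c}.
\end{equation}

We now compute $d\|T\|^2$ in two ways. In a real orthonormal frame, $Ric=0$ means that $\delta T=0$ and $Ric^g_{ij}=\frac14T_{ilm}T_{jlm}$. The contracted Bianchi identity of $g$ then gives $\nabla_j\|T\|^2=-T_{ilm}H_{jilm}$. In the unitary frame, using \eqref{H} and \eqref{dmu}, this becomes
\[
\nabla_k\|T\|^2=-3H_{ka\bar b\bar c}T_{bc\bar a}=6S_{k\bar b}\theta_b-6S_{a\bar c}T_{kc\bar a}=12A_{k\bar b}\theta_b-6\mu\theta_k-12\nabla_k\mu .
\]
On the other hand, the scalar curvature vanishes and $\|N\|$ is constant. Hence $\|T\|^2=-18\mu+6\|\theta\|^2+\mathrm{const}$. Since $\|\theta\|^2=2\theta_a\theta_{\bar a}$, we obtain
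\[
\nabla_k\|T\|^2=12A_{k\bar b}\theta_b-18\nabla_k\mu .
\]
Comparing the two expressions gives
\[
d\mu=\mu\,\theta .
\]
So $\mu$ vanishes either everywhere or nowhere. As $\int_M\delta\theta=0$, we conclude that $\mu=0$.

Finally, return to a real orthonormal frame. Since $\nabla\theta$ is symmetric and trace-free and $Ric=0$, the Ricci identity gives $\nabla_i\nabla_j\theta_i=0$. Therefore
\[
\nabla_i(\theta_j\nabla_j\theta_i)=\|\nabla\theta\|^2 .
\]
The left side is a Riemannian divergence, because the torsion is skew. Integration gives $\nabla\theta=0$, and then $dT=0$ by \eqref{H}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} I. Agricola, Th. Friedrich, \emph{A note on flat metric connections with antisymmetric torsion}, Diff. Geom. Appl. \textbf{28} (2010), 480--487.

\bibitem{Ca} R. Carlsson, \emph{Malcev-Moduln}, J. Reine Angew. Math. \textbf{281} (1976), 199--210.

\bibitem{CS} \'E. Cartan, J. A. Schouten, \emph{On Riemannian manifolds admitting an absolute parallelism}, Proc. Amsterdam \textbf{29} (1926), 933--946.

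\bibitem{FI} Th. Friedrich, S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. \textbf{6} (2002), 303--336.

\bibitem{I} S. Ivanov, \emph{Geometry of quaternionic K\"ahler connections with torsion}, J. Geom. Phys. \textbf{41} (2002), 235--257.

\bibitem{I8} S. Ivanov, \emph{Torsion and curvature of ACYT and AHKT 8-manifold}, arXiv:2607.16752.

\bibitem{IS} S. Ivanov, N. Stanchev, \emph{Riemannian curvature identities on almost Calabi-Yau with torsion 6-manifold and generalized Ricci solitons}, arXiv:2307.05001.

\bibitem{IU} S. Ivanov, L. Ugarte, \emph{Almost Calabi-Yau with torsion 6-manifolds and the instanton condition}, arXiv:2507.01655.

\bibitem{KW} S. Kobayashi, H. Wu, \emph{On holomorphic sections of certain hermitian vector bundles}, Math. Ann. \textbf{189} (1970), 1--4.

\bibitem{Ku} E. N. Kuz'min, \emph{Mal'tsev algebras and their representations}, Algebra and Logic \textbf{7} (1968), 233--244.

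\bibitem{Na} P.-A. Nagy, \emph{Skew-symmetric prolongations of Lie algebras and applications}, J. Lie Theory \textbf{23} (2013), 1--33.

\bibitem{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem{OR} C. Olmos, S. Reggiani, \emph{The skew-torsion holonomy theorem and naturally reductive spaces}, J. Reine Angew. Math. \textbf{664} (2012), 29--53.

\bibitem{Sa} A. A. Sagle, \emph{Simple Malcev algebras over fields of characteristic zero}, Pacific J. Math. \textbf{12} (1962), 1057--1078.

\bibitem{Str} A. Strominger, \emph{Superstrings with torsion}, Nucl. Phys. B \textbf{274} (1986), 253--284.

\bibitem{Sz} Z. I. Szab\'o, \emph{Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$. I. The local version}, J. Differential Geom. \textbf{17} (1982), 531--582.

\bibitem{ZZ} Q. Zhao, F. Zheng, \emph{Curvature characterization of Hermitian manifolds with Bismut parallel torsion}, arXiv:2407.10497.

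\end{thebibliography}
\end{document}
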